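\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1/12\rfloor}

\begin{document}

\title{A short proof of the invariance of the $p$-parity conjecture for
elliptic curves in a $D_{2p^{n}}$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ and $L/K$ a
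$D_{2p^{n}}$-extension, $p\geq 5$. We give a short proof of de La
Rochefoucauld's theorem
\[
W(E/K,1\oplus\eta\oplus\tau)=(-1)^{\langle 1\oplus\eta\oplus\tau,X_{p}(E/L)\rangle},
\]
with no restriction on the reduction of $E$. The idea is to work with a
character of $p$-power order over the quadratic subfield of $L$, and to
compute its twisted local root numbers, which need not be signs, only
modulo~$p$. The dihedral group then disappears from the local problem. What
remains is settled by elementary Gauss sums and by the congruence
$p^{2}\equiv 1\pmod{24}$.
\end{abstract}

\section{Root numbers and the $p$-parity conjecture}

Throughout, $E$ is an elliptic curve over a number field $K$, and $p\geq 5$ is
a prime. We fix an isomorphism $\overline{\Q}_{p}\simeq\C$. Let $L/K$ be a
finite Galois extension and $\rho$ a self-dual representation of $\Gal(L/K)$.

\begin{definition}[Selmer group]
$X_{p}(E/L)$ is the Pontryagin dual of the $p^{\infty}$-Selmer group of $E/L$,
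tensored with $\Q_{p}$. It is a $\Q_{p}$-representation of $\Gal(L/K)$, and
$X_{p}(E/L)^{H}\simeq X_{p}(E/L^{H})$ for every subgroup $H$.
\end{definition}

\begin{definition}[Root number]
$W(E/K,\rho)=\prod_{v}W(E/K_{v},\rho)$, where $W(E/K_{v},\rho)=\pm1$ is the
root number of the Weil--Deligne representation of $E/K_{v}$ tensored with
$\rho$ (see \cite{Roh1}).
\end{definition}

The equivariant conjecture of Birch and Swinnerton-Dyer, the functional
equation and the finiteness of the Tate--Shafarevich group together predict:

\begin{conjecture}[$p$-parity for twists]\label{conj}
$W(E/K,\rho)=(-1)^{\langle\rho,X_{p}(E/L)\rangle}$.
\end{conjecture}

\section{Invariance in a $D_{2p^{n}}$-extension}

\subsection{Statement of the main theorem and earlier work}

From now on $\Gal(L/K)\simeq D_{2p^{n}}$. Let $M=L^{C_{p^{n}}}$ be the
quadratic subextension and $\eta$ the corresponding character. Every
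irreducible representation of degree~$2$ has the form
$\tau=\Ind_{C_{p^{n}}}^{D_{2p^{n}}}\chi$ with $\chi\neq1$, while the trivial
character of $C_{p^{n}}$ induces $1\oplus\eta$.

\begin{theorem}[{de La Rochefoucauld \cite[Th.~2.1]{dLR}}]\label{main}
For every $p\geq5$, every $E/K$ and every such $\tau$,
\[
W(E/K,1\oplus\eta\oplus\tau)=(-1)^{\langle 1\oplus\eta\oplus\tau,X_{p}(E/L)\rangle}.
\]
\end{theorem}

\begin{remark}
T.~and V.~Dokchitser had obtained this case of Conjecture~\ref{conj} under a
hypothesis at the additive places above $2$ and $3$ \cite[Th.~4.2]{DDreg}, and
for $p\equiv3\pmod4$ by means of parity results over totally real fields
\cite[Prop.~6.12]{DDroot}. The second result includes $p=3$, which is not
considered here. Another approach starts from the local constants of Mazur and
Rubin \cite{MR}. These were compared with root numbers by Chetty \cite{Che}
and, for much more general representations, by Nekov\'a\v{r}
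\cite{Nek1,Nek2}, with hypotheses at the places above~$p$. See also \cite{GJS}
for representations satisfying the Panchishkin condition. Applications of
Theorem~\ref{main} to other Galois groups are in \cite[\S2.1]{dLR}.
\end{remark}

\begin{remark}
Our proof and that of \cite{dLR} have the same global input, a formula of the
Dokchitsers (Theorem~\ref{DD}) in which root numbers do not occur. The problem
is to compare it with root numbers. In \cite{dLR} one first reduces to $n=1$
by Rohrlich's theorem on the Galois invariance of root numbers. One then runs
through the decomposition groups, the inertia groups and the reduction types,
using Rohrlich's formulas for self-dual twists, Deligne's congruence theorem,
and tables indexed by the Kodaira symbol and $p$ modulo~$12$.

Here all $n$ are treated together. There is no classification of decomposition
groups or Kodaira symbols, and none of these theorems on root numbers is
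assumed. Both sides are shown to equal $(-1)^{\sum t_{w}}$, where $w$ runs over
the places of $M$ ramified in $L$ and $t_{w}$ is the integer of
Definition~\ref{deft}. The origins of the individual ingredients are given in
Remark~\ref{credit}.
\end{remark}

\subsection{Reduction to the cyclic extension $L/M$}

Replacing $L$ by $L^{\ker\chi}$ changes neither side of Theorem~\ref{main}, so
we assume that $\chi$ is faithful. Put $L'=L^{C_{p}}$ and $X=X_{p}(E/L)$.

Fix an invariant differential $\omega\neq0$ on $E/K$. For a non-archimedean
local field $F\supset K$ and for a number field $N\supset K$, set
\[
C(E/F)=c(E/F)\,|\omega/\omega_{F}^{0}|_{F},\qquad
C(E/N)=\prod_{z\nmid\infty}C(E/N_{z}).
\]
Here $c(E/F)$ is the Tamagawa number, $\omega_{F}^{0}$ a minimal differential
and $|\cdot|_{F}$ the normalised absolute value.

\begin{theorem}[{\cite[Prop.~4.17]{DDsq}; see also \cite[Th.~1.14]{DDreg}}]\label{DD}
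If $\Gal(L/K)\simeq D_{2p}$, then
\[
\dim X^{C_{p}}+\frac{\dim (X/X^{C_{p}})}{p-1}\equiv
\ord_{p}\frac{C(E/L)}{C(E/L')}\pmod2 .
\]
\end{theorem}

For a character $\theta$ of $p$-power order of a non-archimedean local field
$F$, let $\eps(\theta)$ be its root number (see \S\ref{reminders}) and put
\[
R(E/F,\theta)=\frac{W(E/F,\theta)}{W(E/F)\,\eps(\theta)^{2}} .
\]

\begin{proposition}\label{reduction}
For every $n$,
\begin{align}
\langle 1\oplus\eta\oplus\tau,X\rangle
 &\equiv\ord_{p}\frac{C(E/L)}{C(E/L')}\pmod2,\label{selmer}\\
W(E/K,1\oplus\eta\oplus\tau)&=\prod_{w}R(E/M_{w},\chi_{w}),\label{root}
\end{align}
where $w$ runs over the finite places of $M$.
\end{proposition}

\begin{proof}
As a representation of $C_{p^{n}}$ we have
$X\simeq\bigoplus_{i=0}^{n}\Q_{p}(\zeta_{p^{i}})^{m_{i}}$, and
$\langle 1\oplus\eta\oplus\tau,X\rangle=m_{0}+m_{n}$ by Frobenius reciprocity.
Modulo $2$,
\[
\dim X^{C_{p}}\equiv m_{0},\qquad
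\dim(X/X^{C_{p}})/(p-1)=p^{n-1}m_{n}\equiv m_{n}.
\]
So \eqref{selmer} is Theorem~\ref{DD} for the extension $L/L^{D_{2p}}$.

Let $v$ be a place of $K$. Choose an additive character of $K_{v}$, and use its
composite with the trace on each $M_{w}$, $w\mid v$. Root numbers are
inductive in degree~$0$ \cite[\S11]{Roh1}, and $W(E/K_{v},1\oplus\eta)=\pm1$,
so
\[
W(E/K_{v},1\oplus\eta\oplus\tau)=\frac{W(E/K_{v},\tau)}{W(E/K_{v},1\oplus\eta)}
=\prod_{w\mid v}\frac{W(E/M_{w},\chi_{w})}{W(E/M_{w})}.
\]
If $v\mid\infty$ this is $1$, because $\chi$ has odd order. Let $v$ be finite.
The non-trivial automorphism of $M/K$ carries $\chi$ to $\chi^{-1}$, whence
\[
\prod_{w\mid v}\eps(\chi_{w})^{2}
=\prod_{w\mid v}\eps(\chi_{w})\eps(\chi_{w}^{-1})
=\prod_{w\mid v}\chi_{w}(-1)=1 .
\]
Taking the product over $v$ gives \eqref{root}.
\end{proof}

We shall have no further use for the dihedral group.

\subsection{The local computations}

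In this subsection $E$ is any elliptic curve over a finite extension $F$ of
$\Q_{l}$. Our notation is:
\begin{itemize}
\item $v$, $\mathcal O$, $\m$, $\varpi$: the valuation, the ring of integers,
the maximal ideal and a uniformiser;
\item $k$: the residue field, of cardinality $q$;
\item $I$, $\Phi$: the inertia group and a geometric Frobenius.
\end{itemize}

When $l=p$, choose an equation $y^{2}=x^{3}+Ax+B$ for $E$ such that
\[
d:=\min\bigl(3v(A),2v(B)\bigr)\quad\text{satisfies}\quad 0\leq d<12 .
\]
As $p\geq5$, this says exactly that the equation is minimal, and $E$ is
semi-stable if and only if $d=0$. Over an extension of ramification index $b$,
we recover a minimal equation on dividing $A,B$ by $u^{4},u^{6}$, where $u$ has
valuation $\fl{bd}$. This multiplies $dx/2y$ by $u$ and replaces $d$ by the
residue of $bd$ modulo~$12$.

\begin{definition}\label{deft}
Let $s=1$ if $E/F$ has split multiplicative reduction and $s=0$ otherwise. Put
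\[
t=t(E/F)=\begin{cases}s&\text{if }l\neq p,\\ s+\fl{qd}&\text{if }l=p.\end{cases}
\]
\end{definition}

\subsubsection{Computation of $\ord_{p}C$}

\begin{proposition}\label{tam}
If $F'/F$ has $p$-power degree and ramification index $p^{r}$, then
\[
\ord_{p}C(E/F')\equiv\ord_{p}C(E/F)+rt\pmod2 .
\]
\end{proposition}

\begin{proof}
The reduction is split multiplicative if and only if $v(j)<0$ and
$-c_{4}/c_{6}$ is a square \cite[V.5.3]{Sil}, so $s$ is unchanged in an
extension of odd degree. The Tamagawa number is $-v(j)$ if $s=1$, and at most
$4$ if $s=0$ \cite[IV.9.2]{Sil}. Hence
$\ord_{p}c(E/F')=\ord_{p}c(E/F)+rs$. If $l\neq p$ the absolute values are
powers of $l$, and we are done.

Let $q=p^{f}$. The number $|\omega/\omega_{F}^{0}|_{F'}$ is an odd power of
$|\omega/\omega_{F}^{0}|_{F}$, and $|\omega_{F}^{0}/\omega_{F'}^{0}|_{F'}$ is
an odd power of $q^{\fl{p^{r}d}}$. It remains to show that
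$f\fl{p^{r}d}\equiv r\fl{p^{f}d}\pmod2$. Now $p^{i}$ is congruent to $1$ or $p$
modulo $24$ according as $i$ is even or odd, and $\fl{d}=0$. Therefore
\[
\fl{p^{i}d}\equiv i\fl{pd}\pmod2\qquad(i\geq0),
\]
and both sides are congruent to $fr\fl{pd}$.
\end{proof}

\subsubsection{Local $\eps$-factors}\label{reminders}

We identify characters of $F^{\times}$ (not necessarily unitary) with
characters of the Weil group, $\Phi$ corresponding to a uniformiser. Let $\psi$
be a non-trivial additive character, and $n(\psi)$ the largest integer such that
$\psi(\m^{-n(\psi)})=1$; over extensions of $F$ we use $\psi\circ\Tr$. For a
representation $\rho$ of the Weil group, $a(\rho)$ is the conductor exponent
and $\eps(\rho)$ is the $\eps$-factor of $\rho\otimes|\cdot|^{1/2}$ for $\psi$
and the self-dual measure. We need only the following properties
\cite[\S3]{Tate}.
\begin{itemize}
\item[(a)] $\eps$ is multiplicative in exact sequences and inductive in
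degree~$0$.
\item[(b)] $\eps(1)=1$, and
$\eps(\rho\otimes\nu)=\nu(\varpi)^{a(\rho)+n(\psi)\dim\rho}\eps(\rho)$ for an
unramified character~$\nu$.
\item[(c)] Replacing $\psi(x)$ by $\psi(\beta x)$ multiplies $\eps(\rho)$ by
$\det\rho(\beta)$.
\item[(d)] For a character $\mu$ we have $\eps(\mu)\eps(\mu^{-1})=\mu(-1)$. If
$a=a(\mu)\geq1$ and $v(\gamma)=a+n(\psi)$, then
\begin{equation}\label{gauss}
\eps(\mu)=\mu(\gamma)\,q^{-a/2}\sum_{x\in(\mathcal O/\m^{a})^{\times}}
\mu(x)^{-1}\psi(x/\gamma),
\end{equation}
and the sum has complex absolute value $q^{a/2}$.
\end{itemize}

Let $\sigma$ be the semisimple representation of the Weil group underlying the
Weil--Deligne representation of $E/F$, twisted by a real power of $|\cdot|$ so
that $\det\sigma=1$. The group $\sigma(I)$ has order dividing $24$, and is
trivial if and only if $E$ is semi-stable (\cite[\S\S14--15]{Roh1},
\cite[\S5.6]{Ser}). For a character $\chi$ of odd order, the definition of the
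root number of a Weil--Deligne representation \cite[\S\S11--12]{Roh1} reads
\begin{equation}\label{defW}
W(E/F,\chi)=\eps(\sigma\otimes\chi)\cdot
\begin{cases}
(-1)^{s}\chi(\varpi)&\text{if $E$ is multiplicative, $\chi$ unramified,}\\
1&\text{otherwise,}
\end{cases}
\end{equation}
the second factor coming from the monodromy operator. By (c), $R(E/F,\chi)$
does not depend on $\psi$.

\subsubsection{Computation of $R(E/F,\chi)$ modulo $p$}

For $x,y\in\C^{\times}\simeq\overline{\Q}_{p}^{\times}$, write $x\sim y$ if
$|x/y-1|_{p}<1$. This equivalence relation is compatible with products. Roots
of unity of $p$-power order are $\sim1$, whereas $-1\not\sim1$.

\begin{proposition}\label{cong}
If $\chi$ is a character of $F^{\times}$ of $p$-power order, then
\[
R(E/F,\chi)\sim\begin{cases}1&\text{if $\chi$ is unramified,}\\
(-1)^{t}&\text{if $\chi$ is ramified.}\end{cases}
\]
\end{proposition}

\begin{proof}
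If $\chi$ is unramified, $R(E/F,\chi)$ is a power of $\chi(\varpi)$ by (b) and
\eqref{defW}. Suppose that $\chi$ is ramified. Then \eqref{defW} gives
\begin{equation}\label{R}
R(E/F,\chi)=(-1)^{s}\,\frac{\eps(\sigma\otimes\chi)}{\eps(\sigma)\,\eps(\chi)^{2}}.
\end{equation}

\medskip\noindent\textbf{The case $l\neq p$.}
We show that $\eps(\sigma\otimes\chi)\sim\eps(\sigma)$ and
$\eps(\chi)^{2}\sim1$. The character $\chi$ is tame, so $p$ divides
$|k^{\times}|$ and $q\sim1$. Put
\[
\eps_{0}(\rho)=\eps(\rho)\det(-q^{-1/2}\Phi\mid\rho^{I}).
\]
The determinant is the top-degree term of the Euler polynomial
$\det(1-T\Phi\mid\rho^{I})$ at $T=q^{-1/2}$. Euler factors are inductive, so
$\eps_{0}$ also satisfies (a).

For \emph{every} character $\mu$, the number $\eps_{0}(\mu)$ is the right-hand
side of \eqref{gauss} with $a=\max(a(\mu),1)$; for unramified $\mu$ this
follows from (b), the sum being $-1$. In all cases the sum is an algebraic
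integer dividing $q^{a}$, hence a $p$-adic unit. Replacing $\mu$ by $\mu\chi$
preserves $a$, and multiplies $\mu(\gamma)$ and each term of the sum by a root
of unity of $p$-power order. Thus $\eps_{0}(\mu\chi)\sim\eps_{0}(\mu)$. The
same argument applies to the restriction of $\chi$ to any finite extension
of~$F$.

By Brauer's theorem \cite[(2.3.1)]{Tate}, any $\rho$ is a $\Z$-linear
combination of representations induced from characters. Applying (a) to
$\rho\otimes(\chi-1)$, we get
\begin{equation}\label{del}
\eps_{0}(\rho\otimes\chi)\sim\eps_{0}(\rho).
\end{equation}
For $\rho=1$ this gives $\eps(\chi)^{2}\sim q^{-1}\sim1$. Take $\rho=\sigma$.
If $g\in I$ and $\chi(g)\neq1$, then $g^{24}$ acts on $\sigma\otimes\chi$ as a
scalar $\neq1$, so $\eps_{0}(\sigma\otimes\chi)=\eps(\sigma\otimes\chi)$. As
$\sigma(I)$ is a finite subgroup of $SL_{2}(\C)$, the space $\sigma^{I}$ is $0$
or $\sigma$, so $\eps_{0}(\sigma)/\eps(\sigma)$ is $1$ or $q^{-1}$. Hence
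$\eps(\sigma\otimes\chi)\sim\eps(\sigma)$.

\medskip\noindent\textbf{The case $l=p$.}
Take $n(\psi)=0$. By \eqref{R} it suffices to show that
\begin{equation}\label{atp}
\eps(\sigma\otimes\chi)=\eps(\chi)^{2}\qquad\text{and}\qquad
\eps(\sigma)=(-1)^{\fl{qd}}.
\end{equation}

This time $a=a(\chi)\geq2$, since $p\nmid|k^{\times}|$. Choose $\gamma\in F$ of
valuation $a$ with $\chi(1+y)=\psi(y/\gamma)$ for all $y\in\m^{a-1}$. Let $\mu$
be trivial on $1+\m$. In the sum \eqref{gauss} for $\mu\chi$, the substitution
$x\mapsto x(1+y)$ multiplies the term of index $x$ by $\psi((x-1)y/\gamma)$.
Averaging over $y$ leaves only the terms with $x\in1+\m$, and there
$\mu(x)=1$. Hence
\begin{equation}\label{wild}
\eps(\mu\chi)=\mu(\gamma)\,\eps(\chi).
\end{equation}
Let $F_{2}/F$ be the unramified quadratic extension, $k_{2}$ its residue field,
$\nu$ the associated quadratic character and $\chi_{2}=\chi\circ N_{F_{2}/F}$.
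For $y\in F_{2}$ of valuation $\geq a-1$ we have
$N_{F_{2}/F}(1+y)\equiv1+\Tr y\pmod{\m^{a}}$. So \eqref{wild} also holds for
$\chi_{2}$ over $F_{2}$, with the same $\gamma$.

The order $e$ of $\sigma(I)$ is prime to $p$, so $\sigma$ is tame and
$\sigma(I)$ is cyclic. Over a tame extension of ramification index $b$, the
representation $\sigma$ becomes unramified exactly when $e\mid b$, and $E$
becomes semi-stable exactly when $12\mid bd$. Thus $d/12=h/e$ in lowest terms,
for some $h$. As $d$ is divisible by $2$ or $3$, we have $e\in\{1,2,3,4,6\}$,
and so $q\equiv\pm1\pmod e$.

\begin{itemize}
\item If $e\mid q-1$, then $\sigma(\Phi)$ commutes with $\sigma(I)$, and
$\sigma=\mu\oplus\mu^{-1}$ with $\mu$ tame. We get
$\eps(\sigma\otimes\chi)=\eps(\chi)^{2}$ from \eqref{wild}, and
$\eps(\sigma)=\mu(-1)$ from (d).

\item Otherwise $e\mid q+1$ and $e>2$. Then $\sigma(\Phi)$ exchanges the two
eigenlines of $\sigma(I)$, so $\sigma$ is induced from a tame character $\mu$
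of $F_{2}^{\times}$. The condition $\det\sigma=1$ means
$\mu|_{F^{\times}}=\nu$. By (a) and \eqref{wild},
\[
\eps(\sigma\otimes\chi)
=\eps(\chi)\,\eps(\nu\chi)\,\frac{\eps(\mu\chi_{2})}{\eps(\chi_{2})}
=\eps(\chi)^{2}\,\nu(\gamma)\mu(\gamma)=\eps(\chi)^{2}.
\]
By (a), (b) and \eqref{gauss},
\[
\eps(\sigma)=\eps(\mu)=-\frac1q\sum_{x\in k_{2}^{\times}}\mu(x)^{-1}\psi(\Tr x/\varpi).
\]
A coset $xk^{\times}$ contributes $-\mu(x)^{-1}$ to the sum, except for the
coset $x_{0}k^{\times}$ of elements of trace zero, which contributes
$(q-1)\mu(x_{0})^{-1}$. Since $\mu$ is a non-trivial character of
$k_{2}^{\times}/k^{\times}$, and $x_{0}$ has order $2$ in this group,
$\eps(\sigma)=-\mu(x_{0})$.
\end{itemize}

Put $m=q-1$ in the first case and $m=q+1$ in the second. In both we have
evaluated a character of order $e$ of a cyclic group of order $m$ at the
element of order~$2$. The value is $(-1)^{m/e}$. This equals
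$(-1)^{mh/e}=(-1)^{md/12}$, for if $h$ is even then $e$ is odd and $m/e$ is
even. Finally, $\fl{qd}$ is $md/12$ in the first case, and $md/12-1$ in the
second, where $0<d<12$. This proves \eqref{atp}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $S$ be the set of finite places of $M$ ramified in $L$, and put
$t_{w}=t(E/M_{w})$. Since $\chi$ is faithful, $\chi_{w}$ is ramified exactly
when $w\in S$. By \eqref{root} and Proposition~\ref{cong},
\[
W(E/K,1\oplus\eta\oplus\tau)\sim(-1)^{\sum_{w\in S}t_{w}} .
\]
Both sides are signs, so they are equal.

In each of $L$ and $L'$, the places above a finite place $w$ of $M$ are
conjugate and odd in number, so modulo $2$ we may keep just one of them in
\eqref{selmer}. The ramification indices of $w$ in $L$ and in $L'$ are both $1$
if $w\notin S$. If $w\in S$ their ratio is $p$, because every non-trivial
subgroup of $C_{p^{n}}$ contains $C_{p}=\Gal(L/L')$. Proposition~\ref{tam},
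applied over $M_{w}$ to the completions of $L$ and of $L'$, turns
\eqref{selmer} into
\[
\langle 1\oplus\eta\oplus\tau,X_{p}(E/L)\rangle\equiv\sum_{w\in S}t_{w}\pmod2 .
\]
Theorem~\ref{main} follows.\qed

\begin{remark}\label{credit}
The facts on Gauss sums proved above are classical. The congruence \eqref{del}
is a special case of Deligne's \cite[\S6]{Del}. Its use in this problem is due
to de La Rochefoucauld \cite{dLR}, and Nekov\'a\v{r} \cite{Nek1} applies it to
general self-dual representations. Formula \eqref{wild} is the simplest case of
the formula for highly ramified twists \cite[\S4]{Del}. The value of
$\eps(\sigma)$ in \eqref{atp}, and the description of $\sigma$ leading to it,
are due to Rohrlich \cite{Roh2}; the sum over $k_{2}^{\times}$ goes back to
Stickelberger. The expression by an integer part, depending on $q$ modulo $24$,
is from \cite[Th.~3.1]{DDsq}. Indexing the local terms by the places of $M$
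follows \cite{MR}, and a correction factor like $\eps(\chi)^{2}$ appears, for
self-dual twists, in \cite{DDreg}. The contribution of this note is to match
the two sides through Propositions~\ref{tam} and~\ref{cong}, which assume
neither a dihedral extension nor a self-dual twist.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Che} S.~Chetty: Comparing local constants of ordinary elliptic curves
in dihedral extensions, Funct. Approx. Comment. Math. 54 (2016), 241--250.

\bibitem{dLR} T.~de La Rochefoucauld: Invariance of the parity conjecture for
$p$-Selmer groups of elliptic curves in a $D_{2p^{n}}$-extension, Bull. Soc.
Math. France 139 (2011), 571--592; arXiv:1002.0554.

\bibitem{Del} P.~Deligne: Les constantes des \'equations fonctionnelles des
fonctions $L$, in: Modular functions of one variable II, Lecture Notes in Math.
349, Springer, 1973, 501--597.

\bibitem{DDreg} T.~and V.~Dokchitser: Regulator constants and the parity
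conjecture, Invent. Math. 178 (2009), 23--71.

\bibitem{DDsq} T.~and V.~Dokchitser: On the Birch--Swinnerton-Dyer quotients
modulo squares, Ann. of Math. 172 (2010), 567--596.

\bibitem{DDroot} T.~and V.~Dokchitser: Root numbers and parity of ranks of
elliptic curves, J. reine angew. Math. 658 (2011), 39--64.

\bibitem{GJS} S.~Garai, S.~Jha and S.~Shekhar: $p$-parity conjecture for
Panchishkin Galois representations, arXiv:2611.08316.

\bibitem{MR} B.~Mazur and K.~Rubin: Finding large Selmer rank via an arithmetic
theory of local constants, Ann. of Math. 166 (2007), 579--612.

\bibitem{Nek1} J.~Nekov\'a\v{r}: Compatibility of arithmetic and algebraic
local constants (the case $\ell\neq p$), Compositio Math. 151 (2015),
1626--1646.

\bibitem{Nek2} J.~Nekov\'a\v{r}: Compatibility of arithmetic and algebraic
local constants, II: the tame abelian potentially Barsotti--Tate case, Proc.
London Math. Soc. 116 (2018), 378--427.

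\bibitem{Roh1} D.~Rohrlich: Elliptic curves and the Weil--Deligne group, in:
Elliptic curves and related topics, CRM Proc. Lecture Notes 4, AMS, 1994,
125--157.

\bibitem{Roh2} D.~Rohrlich: Galois theory, elliptic curves, and root numbers,
Compositio Math. 100 (1996), 311--349.

\bibitem{Ser} J.-P.~Serre: Propri\'et\'es galoisiennes des points d'ordre fini
des courbes elliptiques, Invent. Math. 15 (1972), 259--331.

\bibitem{Sil} J.~H.~Silverman: Advanced topics in the arithmetic of elliptic
curves, GTM 151, Springer, 1994.

\bibitem{Tate} J.~Tate: Number theoretic background, in: Automorphic forms,
representations and $L$-functions, Proc. Sympos. Pure Math. 33, Part 2, AMS,
1979, 3--26.

\end{thebibliography}
\end{document}
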